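\documentclass[11pt]{article}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of sharp well-posedness and ill-posedness of the Navier-Stokes equations in logarithmic Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Cui states that the Navier-Stokes initial value problem is well-posed in the logarithmic Besov space $B^{-1,\sigma}_{\infty\,q}(\R^n)$ (locally for data in the closure of the Schwartz class, and up to any given time for small data) when $\sigma\ge\max\{\frac1q,1-\frac1q\}$, and exhibits norm inflation for every smaller $\sigma\ge0$. We give a short, self-contained proof. Norm inflation follows, for all $n\ge2$ and all the exponents at once, from one construction: an oscillating shear flow cut off by the smoothed indicator function of a box. A corner of the box produces vorticity of the same critical size on many dyadic scales, and all errors are controlled in $L^\infty$, without the Koch-Tataru theory. Well-posedness is reduced to one scalar inequality, which follows from the inequalities of Minkowski and Young.
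\end{abstract}

\section{Introduction}

How large a logarithmic correction to the critical space $B^{-1}_{\infty\,q}$ is needed to make the Navier-Stokes equations well-posed? Cui \cite{Cui15} found the exact answer (see also \cite[Theorem 9.6]{LEM16}, where it is stated without proof). Our aim is to give a simpler proof of both halves of this result.

Let $n\ge2$ and let $\PP$ be the projection onto divergence-free vector fields, with symbol $I-\xi\otimes\xi/|\xi|^2$. With the pressure eliminated, the problem is
\begin{equation}\label{NS}
 \partial_tu-\Delta u+\PP\nabla\cdot(u\otimes u)=0\quad\mbox{in }\R^n\times(0,T),\qquad u(0)=u_0,\qquad\nabla\cdot u_0=0.
\end{equation}
By a solution we always mean a mild solution, that is, a solution of
\begin{equation}\label{mild}
 u=\rme^{t\Delta}u_0+B(u,u),\qquad
 B(u,v)(t)=-\int_0^t\rme^{(t-\tau)\Delta}\PP\nabla\cdot(u\otimes v)(\tau)\rmd\tau.
\end{equation}
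Such a solution is automatically divergence-free. Local well-posedness in a space $X$ asks for existence and uniqueness in a continuously embedded subspace of $C([0,T],X)$, together with continuous dependence on the datum. For a Schwartz datum, ``the solution'' means as usual the bounded one, which is unique (see Section 2).

The study of \eqref{NS} in critical spaces goes back to Fujita and Kato \cite{FK64} and Kato \cite{Kato84}. Koch and Tataru \cite{KT01} proved well-posedness for small data in $BMO^{-1}$. In the spaces $\dot B^{-1}_{\infty\,q}$, however, the solution map is discontinuous. This was shown by Bourgain and Pavlovi\'c \cite{BP08} for $q=\infty$, by Yoneda \cite{Yon10} for $q>2$, and by Wang \cite{Wang} for $1\le q\le2$. Cheskidov and Dai \cite{CD14} gave a short proof for $q>2$, with periodic data in three dimensions. The following refinement of the Besov scale measures the extent of this failure.
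\medskip

{\bf Definition 1.1}\ \ {\em Let $1\le q\le\infty$ and $\sigma\ge0$, and let $S_0$, $\Delta_j$ be the Littlewood-Paley operators of Section 2. We write $E=B^{-1,\sigma}_{\infty\,q}(\R^n)$ for the space of $f\in S'(\R^n)$ with
$$
 \|f\|_E=\|S_0f\|_\infty+\big\|\{2^{-j}j^\sigma\|\Delta_jf\|_\infty\}_{j\ge1}\big\|_{l^q}<\infty,
$$
and $E_0=B^{-1,\sigma}_{\infty\,q\,0}(\R^n)$ for the closure of $S(\R^n)$ in $E$.}
\medskip

For $T>0$ and a scalar function $f$ on $(0,T]$, put $\ell(t)=\ln(\rme T/t)$ and
$$
 \|f\|_{\sK_T}=\sup_{0<t\le T}\sqrt t\,\ell(t)^\sigma|f(t)|+\big\|\sqrt t\,\ell(t)^\sigma f(t)\big\|_{L^q((0,T),\frac{dt}t)}.
$$
Let $\sX_T$ and $\sY_T$ be the Banach spaces of measurable vector fields on $\R^n\times(0,T]$ with the norms
$$
 \|u\|_{\sX_T}=\big\|\,\|u(\cdot)\|_\infty\big\|_{\sK_T},\qquad
 \|u\|_{\sY_T}=\|u\|_{\sX_T}+\sup_{0<t\le T}\|u(t)\|_E.
$$
The threshold exponent is
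$$
 \sigma_q=\max\Big\{\frac1q,\,1-\frac1q\Big\}.
$$

{\bf Theorem 1.2}\ \ {\em Let $n\ge2$, $1\le q\le\infty$ and $\sigma\ge\sigma_q$.

$(1)$ For every divergence-free $u_0\in E_0$ there is $T>0$ such that \eqref{NS} has a solution $u\in C([0,T],E_0)\cap\sX_T$. The same $T$ serves for all divergence-free data in a neighborhood of $u_0$ in $E_0$.

$(2)$ For every $T>0$ there is $\varepsilon>0$ such that, for every divergence-free $u_0$ with $\|u_0\|_E<\varepsilon$, the problem \eqref{NS} has a solution $u\in\sY_T$, which is weakly continuous from $[0,T]$ to $S'(\R^n)$.

In both cases the map $u_0\mapsto u$ is Lipschitz for the norms of $E$ and $\sY_T$. If $q<\infty$, then $u$ is the only solution in $\sX_T$. If $q=\infty$, it is the only solution in $\sX_T$ with $\lim_{t\to0}\sqrt t\,\ell(t)^\sigma\|u(t)\|_\infty=0$ in case $(1)$, and the only one in a fixed small ball of $\sX_T$ in case $(2)$.}
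\medskip

For $q<\infty$ this is Theorem 1.2 of \cite{Cui15}. Well-posedness at the endpoint $q=\infty$ goes back to \cite{Cui13}. Below the threshold, norm inflation occurs:
\medskip

{\bf Theorem 1.3}\ \ {\em Let $n\ge2$, $1\le q\le\infty$ and $0\le\sigma<\sigma_q$. There are $c,C,\delta_0>0$ with the following property. For $0<\delta\le\delta_0$ and $N\ge N_0(\delta)$ there is a real divergence-free $u_0\in S(\R^n)$ with $\|u_0\|_E\le C$ such that the solution $u$ with datum $\delta u_0$ exists on $[0,1/N]$ and satisfies
$$
 \|u(1/N)\|_E\ge c\,\delta^2(\ln N)^{\sigma_q-\sigma}.
$$
In particular the solution map is discontinuous at the origin, and \eqref{NS} is ill-posed in $E$ and in $E_0$.}
\medskip

This contains Theorem 1.3 of \cite{Cui15}, which asserts inflation at some time $t\le1/N$, provided the solution exists. (In that formulation the factor $c\delta^2$ can be removed by replacing $N$ with a large power of $N$.)

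The proof of norm inflation in \cite{Cui15} uses a doubly indexed family of translated wave packets, estimates their interactions one type at a time, and bounds the remainder by the Koch-Tataru theorem. It is written out for $n\ge3$ and one range of $(q,\sigma)$. Two further families of data are indicated for the other ranges, and another modification for $n=2$. Here one approximate solution covers all cases:
$$
 V=a(x)\,h(x_1,t)\,e_2,
$$
where $h$ is a rapidly oscillating solution of the heat equation and $a$ is the smoothed indicator function of a box. The identity $\nabla\cdot(V\otimes V)=h^2\partial_2(a^2)e_2$ is used twice. First, no derivative falls on $h$, so the true solution stays close to $V$ by a contraction in $L^\infty$. Second, it shows that the vorticity produced at low frequencies is essentially a multiple of $\partial_1\partial_2(a^2)$. Near a corner of the box this is a smoothed Dirac mass in $(x_1,x_2)$, which looks the same on all the relevant dyadic scales. One limit therefore replaces the analysis of the interactions.

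Several ingredients come from earlier work. Accumulating the output of many lacunary frequencies is the idea of Bourgain and Pavlovi\'c \cite{BP08}, and letting one high frequency feed many lower dyadic shells is the idea of Wang \cite{Wang}. Their combination, and the normalization of the amplitudes, are taken from \cite{Cui15}. The control of the remainder in $L^\infty$ follows Yoneda \cite{Yon10} and Cheskidov and Dai \cite{CD14}. Modulated shear waves that generate a prescribed low-frequency stress are familiar from convex integration. They are used as initial data on the torus by Coiculescu and Palasek \cite{CP25}, by Palasek \cite{Pal25}, and, in a form close to ours, by Chen, Liu and Yin \cite{CLY26}. What appears to be new is the choice of an envelope with a corner and the resulting uniform treatment of all $n$, $q$ and $\sigma$.

For Theorem 1.2 we keep the path space of \cite{Cui15} and Kato's iteration. The two Hardy-Littlewood type lemmas and the bilinear interpolation of \cite{Cui15} are replaced by one direct estimate, obtained by the classical methods for Hardy's inequality. The bilinear bound in $L^\infty_tE$ and uniqueness both follow from that estimate.

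Section 2 contains the standard facts that we quote and two lemmas. Theorem 1.2 is proved in Section 3. Theorem 1.3 is proved in Section 4, which uses neither those two lemmas nor Section 3.

\section{Preliminary estimates}

Implicit constants depend only on $n,q,\sigma$, unless a subscript indicates otherwise. Fix a smooth, radial, radially non-increasing function $\varphi$ on $\R^n$ with $\varphi=1$ for $|\xi|\le5/4$ and $\varphi=0$ for $|\xi|\ge3/2$. Put $\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$, so that $\psi\ge0$ and $\psi=1$ for $3/4\le|\xi|\le5/4$. The operators $\Delta_0=S_0$ and $\Delta_j$ ($j\ge1$) have the symbols $\varphi(\xi)$ and $\psi(2^{-j}\xi)$, which form a partition of unity. The inverse Fourier transform is $\check g(x)=(2\pi)^{-n}\int\rme^{ix\cdot\xi}g(\xi)\rmd\xi$.

Apart from Bernstein's inequality, we quote only two facts. The first is the bound $\|\rme^{t\Delta}\Delta_jf\|_\infty\lesssim\rme^{-c4^jt}\|\Delta_jf\|_\infty$ for $j\ge1$ \cite[Lemma 2.4]{BCD}. The second is that $\rme^{t\Delta}\PP\partial_i$ is convolution with a kernel $t^{-(n+1)/2}O_i(x/\sqrt t)$, where $O_i\in L^1(\R^n)$ \cite[Chapter 11]{LEM02}. It gives
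\begin{equation}\label{oseen}
 \|\rme^{s\Delta}B(u,v)(t)\|_\infty\lesssim\int_0^t(t+s-\tau)^{-\frac12}\|u(\tau)\|_\infty\|v(\tau)\|_\infty\rmd\tau,\qquad s\ge0.
\end{equation}

We note two consequences. Let $\sC_T=C([0,T],C_0(\R^n))$, where $C_0(\R^n)$ consists of the continuous functions vanishing at infinity. Taking $t-\tau$ as the variable of integration and using dominated convergence, we see that $B$ maps $\sC_T\times\sC_T$ into $\sC_T$. Next, suppose that two solutions with the same datum agree up to a time $t_0\ge0$ and are bounded by $A$ on $(t_0,T]$. By \eqref{oseen}, the supremum $D$ of their difference on $(t_0,t_0+\theta]$ satisfies $D\lesssim A\sqrt\theta\,D$. Thus $D=0$ for a small $\theta=\theta(A)$, and by iteration the solutions agree up to time $T$. We refer to this as {\em uniqueness of bounded solutions}.

The first lemma is the usual heat characterization of a Besov space, with a logarithmic weight (cf. \cite[Theorem 5.3]{LEM02} and \cite[Lemma 2.1]{Cui15}).
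\medskip

{\bf Lemma 2.1}\ \ {\em For $T>0$ and $f\in S'(\R^n)$ we have $\|f\|_E\sim_T\|\rme^{t\Delta}f\|_{\sX_T}$.}
\medskip

{\em Proof}:\ \ Put $d_j=2^{-j}(1+j)^\sigma\|\Delta_jf\|_\infty$ for $j\ge0$, so that $\|f\|_E\sim\|d\|_{l^q}$. The intervals $(4^{-k-1}T,4^{-k}T]$, $k\ge0$, all have measure $\ln4$ for $dt/t$. On the $k$-th of them, $\sqrt t\,\ell(t)^\sigma\sim_T2^{-k}(1+k)^\sigma$ and
$$
 d_k\lesssim_T\sqrt t\,\ell(t)^\sigma\|\rme^{t\Delta}f\|_\infty\lesssim_T\sum_{j\ge0}2^{j-k}(1+|j-k|)^\sigma\rme^{-c_T4^{j-k}}d_j.
$$
The left inequality holds because, by scaling, the kernel of $\Delta_k\rme^{-t\Delta}$ is bounded in $L^1$ when $4^kt\le T$. The right one follows from $f=\sum_j\Delta_jf$ and the first fact quoted above. The last sum is the convolution of $d$ with a sequence in $l^1(\mathbb Z)$, so its $l^q$ and $l^\infty$ norms are $\lesssim_T\|d\|_{l^q}$. $\quad\Box$
\medskip

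The next lemma is the only place where the value of $\sigma_q$ matters for Theorem 1.2. For measurable $f,g\ge0$ on $(0,T]$ put
$$
 J(t)=\int_0^t(t-\tau)^{-\frac12}f(\tau)g(\tau)\rmd\tau,\qquad
 [f]_T=\sup_{0<t\le T}\sqrt tf(t)+\big\|\sqrt t\,\ell(t)^\sigma f(t)\big\|_{L^q((0,T),\frac{dt}t)}.
$$
Clearly $[f]_T\le\|f\|_{\sK_T}$.
\medskip

{\bf Lemma 2.2}\ \ {\em If $1\le q\le\infty$ and $\sigma\ge\sigma_q$, then $\|J\|_{\sK_T}\lesssim[f]_T\|g\|_{\sK_T}$, with a constant independent of $T$.}
\medskip

{\em Proof}:\ \ Use the variables $s=\ell(t)$ and $r=\ell(\tau)$, which turn $dt/t$ into Lebesgue measure on $[1,\infty)$. Put $F(r)=\sqrt\tau\,r^\sigma f(\tau)$ and $G(r)=\sqrt\tau\,r^\sigma g(\tau)$, and extend both by zero to $0<r<1$. In this proof $\|\cdot\|_p$ is the norm of $L^p(0,\infty)$. Write $(1-\rme^{-y})^{-1/2}=1+k(y)$, and note that $0\le k\in L^1(0,\infty)$. Since $r^{-\sigma}F(r)\le[f]_T$, we have
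$$
 \sqrt t\,s^\sigma J(t)=\int_s^\infty\big(1+k(r-s)\big)\Big(\frac sr\Big)^\sigma r^{-\sigma}F(r)G(r)\rmd r
 \le I(s)+[f]_T\int_0^\infty k(y)G(s+y)\rmd y,
$$
where
$$
 I(s)=\int_s^\infty\Big(\frac sr\Big)^\sigma r^{-\sigma}F(r)G(r)\rmd r,\qquad s>0.
$$
The integral containing $k(y)$ has $L^p$ norm at most $\|k\|_1\|G\|_p$ for $p=q$ and $p=\infty$. Moreover $I(s)\le2^\sigma I(s')$ for $s/2\le s'\le s$, so $\sup_{s\ge1}I(s)\lesssim\|I\|_q$. It remains to bound $\|I\|_q$.

If $q\le2$, then $r^{-\sigma}\le r^{-1/q}$ for $r\ge1$, and $\|\one_{(0,r)}\|_q=r^{1/q}$. The inequalities of Minkowski and H\"older give, since $q'\ge q$,
$$
 \|I\|_q\le\|FG\|_1\le\|F\|_q\|G\|_{q'}\le\|F\|_q(\|G\|_q+\|G\|_\infty).
$$
If $q\ge2$, then $r^{-\sigma}\le r^{1/q-1}$ for $r\ge1$, whence
$$
 s^{\frac1q}I(s)\le\int_s^\infty\Big(\frac sr\Big)^{\sigma+\frac1q}\,r^{\frac2q}F(r)G(r)\,\frac{{\rm d}r}r.
$$
This is a convolution on the multiplicative group $((0,\infty),dr/r)$, with the kernel $y^{\sigma+1/q}\one_{(0,1)}(y)\in L^{q'}(dy/y)$. Young's inequality $L^{q'}*L^{q/2}\subset L^q$ gives $\|I\|_q\lesssim\|FG\|_{q/2}\le\|F\|_q\|G\|_q$. $\quad\Box$

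\section{The proof of Theorem 1.2}

In this section $\sigma\ge\sigma_q$. Since $\ell(\theta t)\le\ell(t)\ln(\rme/\theta)$ for $0<\theta\le1$, we have
\begin{equation}\label{ind}
 \|\one_{(0,t]}\|_{\sK_T}\lesssim\sqrt t\,\ell(t)^\sigma,\qquad0<t\le T.
\end{equation}
Together with the embedding $L^\infty\subset E$, this shows that $\sC_T\subset\sY_T$. Let $\sY_T^0$ be the closure of $\sC_T$ in $\sY_T$. The Schwartz class is dense in $C_0(\R^n)$, so $C_0(\R^n)\subset E_0$, and therefore $\sY_T^0\subset C([0,T],E_0)$. Also, by approximation, every $u\in\sY^0_T$ satisfies $\sqrt t\,\ell(t)^\sigma\|u(t)\|_\infty\to0$ as $t\to0$.
\medskip

{\bf Lemma 3.1}\ \ {\em The map $u_0\mapsto\rme^{t\Delta}u_0$ is bounded from $E$ to $\sY_T$ and sends $E_0$ into $\sY^0_T$. If $u_0\in E_0$, then $\|\rme^{t\Delta}u_0\|_{\sX_T}\to0$ as $T\to0$.}
\medskip

{\em Proof}:\ \ Boundedness follows from Lemma 2.1 and $\|\rme^{t\Delta}u_0\|_E\le\|u_0\|_E$. Schwartz data are sent into $\sC_T$, so $E_0$ is sent into $\sY_T^0$. The norm of $\sX_T$ increases with $T$. Hence for $T\le1$ and $\phi\in S(\R^n)$, Lemma 2.1 (with $T=1$) and \eqref{ind} give $\|\rme^{t\Delta}u_0\|_{\sX_T}\lesssim\|u_0-\phi\|_E+\sqrt T\|\phi\|_\infty$. This proves the last assertion. $\quad\Box$
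\medskip

{\bf Lemma 3.2}\ \ {\em For $u,v\in\sX_T$ we have
\begin{equation}\label{bil}
 \|B(u,v)\|_{\sX_T}\le C_*\|u\|_{\sX_T}\|v\|_{\sX_T},\qquad\|B(u,v)\|_{\sY_T}\lesssim_T\|u\|_{\sX_T}\|v\|_{\sX_T},
\end{equation}
with $C_*$ independent of $T$, and $B(u,v)$ is weakly continuous from $[0,T]$ to $S'(\R^n)$. If $u,v\in\sY_T^0$, then $B(u,v)\in\sY^0_T$.}
\medskip

{\em Proof}:\ \ Form $J$ with $f=\|u(\cdot)\|_\infty$ and $g=\|v(\cdot)\|_\infty$. The first estimate is \eqref{oseen} with $s=0$ combined with Lemma 2.2. For $s,t\in(0,T]$, \eqref{oseen} also gives $\|\rme^{s\Delta}B(u,v)(t)\|_\infty\lesssim J(\max\{s,t\})$. By Lemma 2.1, applied in the variable $s$, and by \eqref{ind},
$$
 \|B(u,v)(t)\|_E\lesssim_T\|J\|_{\sK_T}+J(t)\|\one_{(0,t]}\|_{\sK_T}\lesssim\|J\|_{\sK_T}.
$$
This proves the second estimate. Since $B$ preserves $\sC_T$, it then preserves the closure $\sY^0_T$.

Finally, let $\phi\in S(\R^n)$. Then $\nabla\PP\phi=\rme^{\Delta}\nabla\PP\phi-\int_0^1\rme^{s\Delta}\nabla\PP\Delta\phi\rmd s$ belongs to $L^1$, and
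$$
 \langle B(u,v)(t),\phi\rangle=\int_0^t\big\langle(u\otimes v)(\tau),\rme^{(t-\tau)\Delta}\nabla\PP\phi\big\rangle\rmd\tau.
$$
Since $\int_0^Tfg\rmd\tau\le\sqrt TJ(T)<\infty$, this is continuous on $[0,T]$ by dominated convergence. $\quad\Box$
\medskip

{\bf Proof of Theorem 1.2}:\ \ Let $\eta=1/(8C_*)$, and let $U_T$ be the set of $u_0\in E$ with $\|\rme^{t\Delta}u_0\|_{\sX_T}<\eta$. By Lemma 3.1, $U_T$ is an open neighborhood of $0$ in $E$, and it contains any given element of $E_0$ when $T$ is small.

For $u_0\in U_T$, the map $u\mapsto\rme^{t\Delta}u_0+B(u,u)$ sends the closed ball of radius $2\eta$ in $\sX_T$ into itself, with Lipschitz constant $1/2$. It has a unique fixed point $u$ in this ball, and the fixed points for two data satisfy $\|u-\tilde u\|_{\sX_T}\le2\|\rme^{t\Delta}(u_0-\tilde u_0)\|_{\sX_T}$. Inserting this into \eqref{mild} and using Lemmas 3.1 and 3.2, we find that $u\in\sY_T$, that $u$ is weakly continuous with $u(0)=u_0$, and that $\|u-\tilde u\|_{\sY_T}\lesssim_T\|u_0-\tilde u_0\|_E$. By the second estimate in \eqref{bil}, the Picard iterates starting from $0$ converge in $\sY_T$. If $u_0\in E_0$, they all lie in $\sY^0_T$, and hence so does $u$.

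Only uniqueness outside the ball remains. Let $u,v\in\sX_T$ be solutions with the same datum, and write $[u]_T$ for $[\,\|u(\cdot)\|_\infty]_T$. Since $u-v=B(u,u-v)+B(u-v,v)$, \eqref{oseen} and Lemma 2.2 give
$$
 \|u-v\|_{\sX_{T'}}\lesssim([u]_{T'}+[v]_{T'})\|u-v\|_{\sX_{T'}},\qquad0<T'\le T.
$$
With $\ell$ still denoting the weight attached to $T$, we have
$$
 [u]_{T'}\le\ell(T')^{-\sigma}\|u\|_{\sX_T}+\big\|\sqrt t\,\ell(t)^\sigma\|u(t)\|_\infty\big\|_{L^q((0,T'),\frac{dt}t)}.
$$
This tends to $0$ as $T'\to0$ if $q<\infty$, and also if $q=\infty$ under the vanishing condition in the theorem. The same holds for $v$. So $u=v$ on some interval $(0,T']$, and then on $(0,T]$ by uniqueness of bounded solutions. $\quad\Box$

\section{The proof of Theorem 1.3}

Let $0<\delta\le1$, let $N$ be large, and put $T=1/N$. Define the integer $m\sim\ln N$ by $2^{10m}\le N<2^{10m+10}$, and set
$$
 M=\begin{cases}1,&q\le2,\\ m,&q>2,\end{cases}\qquad
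 \Lambda=\{2^k:\ k\in\mathbb N,\ 6m<k\le6m+M\},\qquad\alpha=\delta m^{-\sigma}M^{-\frac1q}.
$$
The choice of $M$ is the only distinction of cases in this section. We have $\alpha\le\delta$, $\sqrt T\le2^{-5m}$ and $\lambda^2T\ge1$ for $\lambda\in\Lambda$. In both cases,
\begin{equation}\label{count}
 \alpha^2M\cdot m^{\sigma+\frac1q}=\delta^2m^{\frac1q-\sigma}M^{1-\frac2q}=\delta^2m^{\sigma_q-\sigma}.
\end{equation}

Let $Q=(0,1)^2\times(-1,1)^{n-2}$, which is the unit square if $n=2$. Define a real Schwartz function $a$ by
$$
 a(x)=\int_{\R^n}\check\varphi(z)\one_Q(x-2^{-3m}z)\rmd z,\qquad\mbox{that is,}\qquad\hat a(\xi)=\varphi(2^{-3m}\xi)\widehat{\one_Q}(\xi).
$$
From these formulas and $|\widehat{\one_Q}(\xi)|\lesssim\prod_i(1+|\xi_i|)^{-1}$ we get
\begin{equation}\label{a}
 \|a\|_\infty\lesssim1,\qquad\|\nabla a\|_\infty\lesssim2^{3m},\qquad\|\hat a\|_1\lesssim m^n,\qquad{\rm supp}\,\hat a\subset\{|\xi|\le2^{3m+1}\}.
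\end{equation}
With $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$, the initial value is
\begin{equation}\label{data}
 u_0=m^{-\sigma}M^{-\frac1q}\sum_{\lambda\in\Lambda}\nabla^\perp\big(a(x)\sin\lambda x_1\big).
\end{equation}
It is real, divergence-free and in $S(\R^n)$.
\medskip

{\bf Lemma 4.1}\ \ {\em We have $\|u_0\|_E\lesssim1$, and $\Delta_ju_0=0$ for $j\le6m$.}
\medskip

{\em Proof}:\ \ By \eqref{a}, the summand in \eqref{data} with $\lambda=2^k$ is $O(2^k)$ in $L^\infty$, and its spectrum lies where $\psi(2^{-k}\xi)=1$. It is therefore fixed by $\Delta_k$ and annihilated by all other $\Delta_j$. There are $M$ summands, and $6m<k\le7m$ for each of them. $\quad\Box$
\medskip

We shall compare the solution with datum $\delta u_0$ to the field
$$
 V(x,t)=a(x)h(x_1,t)e_2,\qquad h(x_1,t)=\alpha\sum_{\lambda\in\Lambda}\lambda\rme^{-\lambda^2t}\cos\lambda x_1,
$$
where $e_1,\dots,e_n$ is the standard basis. Since $h$ does not depend on $x_2$,
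\begin{equation}\label{shear}
 \nabla\cdot(V\otimes V)=\partial_2(a^2h^2)e_2=h^2\partial_2(a^2)e_2.
\end{equation}

{\bf Lemma 4.2}\ \ {\em There is $\delta_0>0$ such that, for $\delta\le\delta_0$ and large $m$, the problem \eqref{NS} with datum $\delta u_0$ has a solution $u\in\sC_T$, and}
\begin{equation}\label{error}
 \int_0^T\|(u\otimes u-V\otimes V)(t)\|_\infty\rmd t\lesssim2^{-m}.
\end{equation}

{\em Proof}:\ \ Put $b(t)=\alpha\sum_{\lambda\in\Lambda}\lambda\rme^{-\lambda^2t}$. Since the $\lambda$ are distinct powers of $2$, and each function $\lambda\rme^{-\lambda^2t}$ has norm less than $1$ in $L^2(0,\infty)$,
\begin{equation}\label{V}
 \|V(t)\|_\infty\lesssim b(t)\lesssim\delta t^{-\frac12},\qquad\int_0^\infty b(t)^2\rmd t\le m^2.
\end{equation}
The field $u=V+w$ is a solution if and only if
\begin{equation}\label{w}
 w=R+B(V,w)+B(w,V)+B(w,w),
\end{equation}
where
$$
 R=\rme^{t\Delta}\big(\delta u_0-V(0)\big)+\big(\rme^{t\Delta}V(0)-V(t)\big)+B(V,V)\in\sC_T.
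$$

We bound the three terms of $R$ in $L^\infty$, using \eqref{a}. The first is $O(m2^{3m})$, because $\delta u_0-V(0)=\alpha\sum_\lambda\sin(\lambda x_1)\nabla^\perp a$. For the second, the inequality $|\partial_\rho\rme^{-t\rho^2}|\le1/\rho$ shows that
$$
 \lambda\big\|(\rme^{t\Delta}-\rme^{-\lambda^2t})(a\rme^{\pm i\lambda x_1})\big\|_\infty
 \le\lambda\int\big|\rme^{-t|\xi\pm\lambda e_1|^2}-\rme^{-t\lambda^2}\big|\,|\hat a(\xi)|\rmd\xi
 \le2\int|\xi|\,|\hat a(\xi)|\rmd\xi.
$$
Summing over $\lambda$, we see that the second term is $O(m^{n+1}2^{3m})$. For the third, note that $h^2$ is a trigonometric polynomial whose coefficients have absolute sum $b(t)^2$, and that the symbol of $\rme^{t\Delta}\PP$ has norm at most $1$. By \eqref{shear} and \eqref{V},
$$
 \|B(V,V)(t)\|_\infty\le\int_0^tb(\tau)^2\rmd\tau\;\big\|\widehat{\partial_2(a^2)}\big\|_1\lesssim m^{2n+2}2^{3m}.
$$
Hence $\|R\|_{\sC_T}\le2^{4m}$ for large $m$.

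Now use \eqref{oseen}, \eqref{V} and $\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}\rmd\tau=\pi$. On the ball $\|w\|_{\sC_T}\le2^{4m+1}$, the right-hand side of \eqref{w} has Lipschitz constant $\lesssim\delta+2^{4m}\sqrt T\le\delta+2^{-m}$. This constant is at most $1/2$ if $\delta$ is small and $m$ is large. Since $0$ is sent to $R$, the ball is mapped into itself and contains a solution $w$ of \eqref{w}. The left-hand side of \eqref{error} is then at most
$$
 \int_0^T\big(2\|V\|_\infty\|w\|_\infty+\|w\|_\infty^2\big)\rmd t\lesssim2^{4m}\sqrt T+2^{8m}T\lesssim2^{-m}.\quad\Box
$$

The next lemma says that the corner of $Q$ contributes equally to $m$ dyadic scales.
\medskip

{\bf Lemma 4.3}\ \ {\em As $m\to\infty$, uniformly for $m<j\le2m$ and $0\le\tau\le2^{-10m}$,}
$$
 \Gamma_j(\tau):=4^{-j}\big(\rme^{\tau\Delta}\Delta_j\partial_1\partial_2(a^2)\big)(0)\ \longrightarrow\ 
 \kappa:=\frac1{(2\pi)^2}\int_{\R^2}\psi(\xi_1,\xi_2,0,\dots,0)\rmd\xi_1\rmd\xi_2>0.
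$$

{\em Proof}:\ \ Let $j$ and $\tau$ depend on $m$ in an arbitrary way within the given ranges. By scaling, and because $\partial_1\partial_2\check\psi$ is even,
$$
 \Gamma_j(\tau)=\int_{\R^n}\big(\rme^{4^j\tau\Delta}\partial_1\partial_2\check\psi\big)(y)\,a(2^{-j}y)^2\rmd y.
$$
Since $4^j\tau\to0$, the first factor tends to $\partial_1\partial_2\check\psi$ in $L^1$. Since $2^j\to\infty$ and $2^{j-3m}\to0$, the uniformly bounded functions
$$
 a(2^{-j}y)=\int_{\R^n}\check\varphi(z)\one_{2^jQ}(y-2^{j-3m}z)\rmd z
$$
tend to $\one_{\{y_1>0,\,y_2>0\}}$ at every point with $y_1y_2\ne0$. By dominated convergence,
$$
 \Gamma_j(\tau)\to\int_{\{y_1>0,\,y_2>0\}}\partial_1\partial_2\check\psi(y)\rmd y=\int_{\R^{n-2}}\check\psi(0,0,y')\rmd y'=\kappa,
$$
where for $n=2$ the last integral means $\check\psi(0)$. $\quad\Box$
\medskip

{\bf Proof of Theorem 1.3}:\ \ Take $u_0$ from \eqref{data} and $u$ from Lemma 4.2, and let $m<j\le2m$. The constant term of the trigonometric polynomial $h^2$ is
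$$
 \beta(t)=\frac{\alpha^2}2\sum_{\lambda\in\Lambda}\lambda^2\rme^{-2\lambda^2t},\qquad\mbox{and}\qquad
 \int_0^T\beta(t)\rmd t=\frac{\alpha^2}4\sum_{\lambda\in\Lambda}(1-\rme^{-2\lambda^2T})\ge\frac{\alpha^2M}8.
$$
All its other frequencies are nonzero multiples of $2^{6m}$, while $a^2$ has spectrum in $\{|\xi|\le2^{3m+2}\}$. Therefore $\Delta_j(a^2h^2)=\beta(t)\Delta_j(a^2)$.

We now compute the vorticity component $\omega=\partial_1u_2-\partial_2u_1$ from \eqref{mild} and apply $4^{-j}\Delta_j$. The projection $\PP$ drops out because gradients have no curl, and the linear term drops out by Lemma 4.1. The operators $4^{-j}\rme^{\tau\Delta}\Delta_j\partial_i\partial_k$ are uniformly bounded on $L^\infty$, so by \eqref{error} we may replace $u\otimes u$ by $V\otimes V$ at the cost of $O(2^{-m})$. By \eqref{shear}, we obtain at $x=0$ and $t=T$
$$
 -4^{-j}(\Delta_j\omega)(0,T)=\int_0^T\beta(t)\Gamma_j(T-t)\rmd t+O(2^{-m}).
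$$
For large $m$ the integral is at least $\kappa\alpha^2M/16$, by Lemma 4.3. Since $\alpha^2M\ge\delta^2m^{-2\sigma}$, the error is less than half of this when $N\ge N_0(\delta)$. Bernstein's inequality now gives
$$
 2^{-j}\|\Delta_ju(T)\|_\infty\gtrsim4^{-j}\|\Delta_j\omega(T)\|_\infty\gtrsim\alpha^2M,\qquad m<j\le2m.
$$
Multiply by $j^\sigma$, take the $l^q$ norm over these $m$ indices, and use \eqref{count}:
$$
 \|u(1/N)\|_E\gtrsim\alpha^2M\,m^{\sigma+\frac1q}=\delta^2m^{\sigma_q-\sigma}\sim\delta^2(\ln N)^{\sigma_q-\sigma}.
$$
This is the asserted bound. Letting $\delta\to0$, and $N=N(\delta)\to\infty$ fast enough, we get Schwartz data tending to $0$ in $E$ whose solutions have $E$-norms tending to infinity at times tending to $0$. $\quad\Box$
\medskip

{\bf Remark 4.4}\ \ The datum \eqref{data} has no low frequencies, and the lower bound uses only blocks with $j>m$. For $\sigma=0$ the proof therefore applies without change to the homogeneous spaces. It gives the norm inflation in $\dot B^{-1}_{\infty\,q}(\R^n)$ of \cite{BP08,Yon10,Wang} for all $1\le q\le\infty$ and $n\ge2$, with Schwartz data.

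{\small
\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \textit{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, Heidelberg, 2011.
\bibitem{BP08} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, \textit{J. Funct. Anal.}, \textbf{255}(2008), 2233--2247.
\bibitem{CLY26} Z. Chen, S. Liu and Z. Yin, Uniqueness and non-uniqueness of smooth solutions to the incompressible Navier-Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, arXiv:2611.25612.
\bibitem{CD14} A. Cheskidov and M. Dai, Norm inflation for generalized Navier-Stokes equations, \textit{Indiana Univ. Math. J.}, \textbf{63}(2014), 869--884.
\bibitem{CP25} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, \textit{Invent. Math.}; arXiv:2503.14699.
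\bibitem{Cui13} S. Cui, Weak solutions for the Navier-Stokes equations with $B^{-1(\ln)}_{\infty\infty}+B_{X_r}^{-1+r,\frac2{1-r}}+L^2$ initial data, \textit{J. Math. Phys.}, \textbf{54}(2013), 051503.
\bibitem{Cui15} S. Cui, Sharp well-posedness and ill-posedness of the Navier-Stokes initial value problem in Besov-type spaces, arXiv:1505.00865.
\bibitem{FK64} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I, \textit{Arch. Ration. Mech. Anal.}, \textbf{16}(1964), 269--315.
\bibitem{Kato84} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, \textit{Math. Z.}, \textbf{187}(1984), 471--480.
\bibitem{KT01} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, \textit{Adv. Math.}, \textbf{157}(2001), 22--35.
\bibitem{LEM02} P. G. Lemari\'e-Rieusset, \textit{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, Boca Raton, 2002.
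\bibitem{LEM16} P. G. Lemari\'e-Rieusset, \textit{The Navier-Stokes Problem in the 21st Century}, CRC Press, Boca Raton, 2016.
\bibitem{Pal25} S. Palasek, Arbitrary norm growth in the 3D Navier-Stokes equations, arXiv:2509.18595.
\bibitem{Wang} B. Wang, Ill-posedness for the Navier-Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, \textit{Adv. Math.}, \textbf{268}(2015), 350--372.
\bibitem{Yon10} T. Yoneda, Ill-posedness of the 3D-Navier-Stokes equations in a generalized Besov space near $BMO^{-1}$, \textit{J. Funct. Anal.}, \textbf{258}(2010), 3376--3387.
\end{thebibliography}
}
\end{document}
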